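# Intertwiners of complex phase-space shifts: existence, boundedness and multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacchi proved that a complex symplectic matrix $S$ is positive if and only if some nonzero bounded operator $T$ on $L^2(\mathbb R^d)$ satisfies $\rho(Sz)T=T\rho(z)$ for all $z\in\mathbb R^{2d}$, and that $T$ is then unique up to a scalar. We solve the corresponding problem for an arbitrary set of relations $\rho(w)T=c\,T\rho(z)$ with $z,w\in\mathbb C^{2d}$. We give necessary and sufficient conditions for a solution to exist and for a bounded solution to exist, and we compute the dimension of the space of bounded solutions. For Giacchi's theorem this shows that boundedness need not be assumed, that $2d$ relations force positivity, and that $2d+1$ relations determine the operator. Both numbers are optimal. It also shows that $S$ need not be assumed symplectic, linear or measurable.

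## 1. Introduction

### 1.1 Setting

Let $\mathcal G=S^{1/2}_{1/2}(\mathbb R^d)$ be the Gelfand–Shilov space. Its elements extend to entire functions. The pairing $\langle u,g\rangle$ on $\mathcal G'\times\mathcal G$ extends the $L^2$ inner product and is antilinear in $g$. For $z=(x,\xi)\in\mathbb C^{2d}$ put
$$\rho(z)f(t)=e^{-i\pi x\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x).$$
This is an automorphism of $\mathcal G$, and it extends to $\mathcal G'$ by $\langle\rho(z)u,g\rangle=\langle u,\rho(-\bar z)g\rangle$. With $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ and the bilinear form $\sigma(z,z')=Jz\cdot z'$, we have
$$\rho(z)\rho(z')=e^{i\pi\sigma(z,z')}\rho(z+z').$$

An *operator* is a linear map $T:\mathcal G\to\mathcal G'$ for which $\langle Tf,g\rangle$ is separately continuous. It is *tempered* if it extends to a continuous map $\mathcal S\to\mathcal S'$, and *bounded* if it extends to a bounded operator on $L^2$. For bounded $T$, an intertwining relation on $\mathcal G$ extends by density to all of $L^2$, as an identity in $\mathcal G'$.

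A matrix $S\in \mathrm{Sp}(d,\mathbb C)$ is *positive*, written $S\in\mathrm{Sp}_+(d,\mathbb C)$, if
$$H_S=i^{-1}(S^*JS-J)\ge0.$$
In that case $\widehat S$ denotes a corresponding element of the oscillator semigroup [9, 10].

### 1.2 Previous results

The theorem we improve is the following. It builds on [6].

**Theorem (Giacchi [5]).** *Let $S\in\mathrm{Sp}(d,\mathbb C)$. A nonzero bounded $T$ with $\rho(Sz)T=T\rho(z)$ for all $z\in\mathbb R^{2d}$ exists if and only if $S$ is positive. The bounded solutions are then exactly the multiples of $\widehat S$.*

Three other special cases of the problem have been studied.

* Gröchenig and Shafkulovska [7] consider tempered $T\neq0$ with $T\rho(z)=c\,\rho(\Phi(z))T$ for all real $z$, where $\Phi$ is real-valued and measurable. They show that $\Phi$ is linear and symplectic and that $T$ is a multiple of a metaplectic operator. They remove measurability only under additional hypotheses.
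* If the pairs $(z,w)$ fill a complex Lagrangian subspace, the relations can be differentiated. This leads to the theory of Gaussian kernels of Howe [10], Hörmander [9, §5] and Neretin [15].
* Joint eigendistributions of real shifts along an integral lattice are described by theta functions. This goes back to Cartier [2]; see [12, 13] for recent accounts.

To my knowledge, no criterion was known for a general set of complex relations, even a finite one.

### 1.3 The main theorem

Let $Z=\mathbb C^{2d}\times\mathbb C^{2d}$ and let $X=\mathbb R^{2d}\times\mathbb R^{2d}$ be its set of real points. For $\zeta=(z,w)$ and $\zeta'=(z',w')$ in $Z$, put
$$\omega(\zeta,\zeta')=\sigma(w,w')-\sigma(z,z'),$$
$$K(\zeta,\zeta')=i^{-1}\big(\omega(\zeta,\bar\zeta')-\omega(\zeta,\zeta')\big)=2\,\omega(\operatorname{Im}\zeta',\zeta).$$

Let $\Sigma\subset Z$ be **any** subset. An operator $T$ is a *$\Sigma$-intertwiner with multiplier* $c:\Sigma\to\mathbb C^\times$ if
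$$\rho(w)T=c(z,w)\,T\rho(z)\qquad\text{for all }(z,w)\in\Sigma .$$
Consider the following two conditions, which resemble Riemann's bilinear relations.

* **(I)** $\omega(\zeta,\zeta')\in\mathbb Z$ for all $\zeta,\zeta'\in\Sigma$.
* **(P)** $\sum_{k,l}a_k\bar a_lK(\zeta_k,\zeta_l)\ge0$ for all finite families $\zeta_k\in\Sigma$, $a_k\in\mathbb C$.

When they hold, define
$$V=\operatorname{span}_{\mathbb R}\Sigma,\qquad Y=\operatorname{Im}V,\qquad Y^\omega=\{x\in X:\omega(x,Y)=0\},$$
$$W=V+Y^\omega,\qquad L=W\cap iW .$$
Let $\Gamma\subset W$ be the closed additive group generated by $\Sigma\cup L$, and let
$$\Gamma^\circ=\{v\in W:\omega(v,\Gamma)\subset\mathbb Z\}.$$
We will see that $\Gamma\subset\Gamma^\circ$. A *semicharacter* is a continuous function $\chi:\Gamma\to\mathbb C$ with
$$|\chi|=1,\qquad\chi|_L=1,\qquad \chi(\gamma+\gamma')=e^{i\pi\omega(\gamma,\gamma')}\chi(\gamma)\chi(\gamma').$$
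The third condition is:

* **(N)** $V+L$ contains no nonzero real vector of the form $(z,0)$ or $(0,w)$.

**Theorem 1.** *Let $\Sigma\subset Z$ be arbitrary.*

*(a) A nonzero $\Sigma$-intertwiner exists if and only if (I) and (P) hold. In that case a nonzero tempered one exists.*

*(b) A nonzero bounded $\Sigma$-intertwiner exists if and only if (I), (P) and (N) hold.*

*(c) Assume (I), (P) and (N). The multipliers of nonzero bounded $\Sigma$-intertwiners are exactly the functions $\chi(\zeta)e^{2\pi i\omega(\zeta,a)}$, where $\chi$ is a semicharacter and $a\in X$. For each such multiplier, the bounded intertwiners form a space of dimension*
$$[\Gamma^\circ:\Gamma]^{1/2}\in\{1,2,3,\dots\}\cup\{\infty\}.$$

### 1.4 Sharp forms of the characterization of the oscillator semigroup

The first consequence removes boundedness from Giacchi's theorem and determines exactly which sets of relations suffice.

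**Theorem 2.** *Let $S\in\mathrm{Sp}(d,\mathbb C)$ and $E\subset\mathbb R^{2d}$.*

*(a) A nonzero operator $T$ with $\rho(Sz)T\in\mathbb C^\times T\rho(z)$ for all $z\in E$ exists if and only if $H_S\geq 0$ on $\operatorname{span}_{\mathbb C}E$. If $E$ spans $\mathbb R^{2d}$, this says that $S$ is positive. If $E$ does not span, some non-positive symplectic matrix admits a nonzero bounded solution.*

*(b) Let $S$ be positive, and consider the operators with $\rho(Sz)T=T\rho(z)$ for all $z\in E$. If $E$ generates a dense subgroup of $\mathbb R^{2d}$, they are exactly the multiples of $\widehat S$; in particular they are automatically bounded. Otherwise the bounded ones form an infinite-dimensional space.*

Thus $2d$ relations force positivity, and $2d-1$ do not. By Kronecker's theorem the $2d+1$ points
$$E_0=\{e_1,\dots,e_{2d},\alpha\},\qquad 1,\alpha_1,\dots,\alpha_{2d}\text{ rationally independent},$$
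suffice to characterize $\widehat S$. No set of $2d$ points does.

The second consequence removes all assumptions on the map $z\mapsto Sz$.

**Theorem 3.** *Let $E\subset\mathbb R^{2d}$, let $\Phi:E\to\mathbb C^{2d}$ be any map, and let $\Sigma$ be its graph.*

*(a) Suppose $E$ spans $\mathbb R^{2d}$. A nonzero bounded $\Sigma$-intertwiner exists if and only if $\Phi=SR|_E$, where $S\in\mathrm{Sp}_+(d,\mathbb C)$, $R\in\mathrm{GL}(2d,\mathbb R)$, and $\sigma(Rz,Rz')-\sigma(z,z')\in\mathbb Z$ for all $z,z'\in E$.*

*(b) Suppose $E$ generates a dense subgroup and $T\ne0$ is a bounded $\Sigma$-intertwiner. Then $\Phi=S|_E$ with $S\in\mathrm{Sp}_+(d,\mathbb C)$, and $T$ is a multiple of $\rho(a)\widehat S\rho(b)$ for some $a,b\in\mathbb R^{2d}$.*

*(c) Suppose $E$ has positive outer measure and $T\neq0$ is any $\Sigma$-intertwiner. Then $\Phi=S|_E$ with $S\in\mathrm{Sp}_+(d,\mathbb C)$, and $T$ is a multiple of $\widehat S\rho(b)$ for some $b\in\mathbb C^{2d}$. If the multiplier is constant, then $b=0$.*

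For real-valued $\Phi$, part (c) removes the measurability hypothesis from [7].

### 1.5 Method and quoted facts

Discrete relations cannot be differentiated, and for unbounded $T$ there are no $L^2$ norms to compare. So the proof in [5] does not apply. We obtain (P) from a Hardy-type argument [8] in the Bargmann model [1]. Conversely, (P) turns $W/L$ into a Hermitian space, and theta functions on this space give intertwiners. The estimate (11) that transfers them back to $X$ is in the spirit of the comparison of quadratic weights by Coburn, Hitrik and Sjöstrand [3].

We use the following facts.

**(F1)** $\mathcal G$ is the inductive limit, as $r\downarrow0$, of the Banach spaces $\mathcal G_r$ of entire functions with
$$\|f\|_r=\sup_{s,t\in\mathbb R^d}|f(s+it)|\,e^{r|s|^2-|t|^2/r}<\infty$$
[4, Ch. IV]. The Hermite functions span a dense subspace of $\mathcal G$ [11].

**(F2)** A closed subgroup of a finite-dimensional real vector space has the form $D\oplus\mathbb Z\gamma_1\oplus\dots\oplus\mathbb Z\gamma_m$. Here $D$ is a subspace, the identity component, and the $\gamma_k$ are linearly independent modulo $D$.

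**(F3)** (Frobenius; see [14, §3].) Let $H$ be a positive definite Hermitian form on a finite-dimensional complex space, linear in the first variable. Let $\Delta$ be a lattice of full rank on which $\operatorname{Im}H$ is integral. Let $\chi$ be a unimodular function on $\Delta$ with $\chi(\gamma+\gamma')=e^{i\pi \operatorname{Im}H(\gamma,\gamma')}\chi(\gamma)\chi(\gamma')$. The entire functions satisfying
$$\theta(v+\gamma)=\chi(\gamma)e^{\pi H(v,\gamma)+\frac\pi2H(\gamma,\gamma)}\theta(v)\qquad(\gamma\in\Delta)$$
form a space of dimension $[\Delta^\circ:\Delta]^{1/2}$, where $\Delta^\circ$ is the dual lattice with respect to $\operatorname{Im}H$.

From [5] we use only that $\widehat S\ne0$ is bounded and satisfies $\rho(Sz)\widehat S=\widehat S\rho(z)$ for real $z$. This is needed only in Section 6.

## 2. A Bargmann model for operators

For $\zeta=(z,w)\in Z$ put $\Pi(\zeta)T=\rho(w)T\rho(-z)$. The intertwining relations then read $\Pi(\zeta)T=c(\zeta)T$, and
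$$\Pi(\zeta)\Pi(\zeta')=e^{i\pi\omega(\zeta,\zeta')}\Pi(\zeta+\zeta')=e^{2\pi i\omega(\zeta,\zeta')}\Pi(\zeta')\Pi(\zeta).\tag{1}$$
In particular, if $T$ has multiplier $c(\zeta)$, then $\Pi(a)T$ has multiplier $c(\zeta)e^{2\pi i\omega(\zeta,a)}$. Writing $f_\zeta=\rho(-z)f$ and $g^\zeta=\rho(-\bar w)g$, we have
$$\langle(\Pi(\zeta)T)f,g\rangle=\langle Tf_\zeta,g^\zeta\rangle.\tag{2}$$

Define
$$h(\zeta)=K(\zeta,\zeta)=i^{-1}\omega(\zeta,\bar\zeta)=2\omega(\operatorname{Im}\zeta,\operatorname{Re}\zeta),$$
$$\Lambda=\{((y,iy),(y',-iy')):y,y'\in\mathbb C^d\}.$$
Then $\omega$ vanishes on $\Lambda\times\Lambda$, and $h(\lambda)=-|\lambda|^2$ for $\lambda\in\Lambda$. Since $h=0$ on $X$, we have $Z=X\oplus\Lambda$ as real vector spaces.

Let $\mathcal F$ be the space of entire functions on $Z$ with
$$F(\zeta+\lambda)=e^{i\pi\omega(\zeta,\lambda)}F(\zeta)\qquad(\zeta\in Z,\ \lambda\in\Lambda).\tag{3}$$
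The maps
$$(\Pi(\eta)F)(\zeta)=e^{i\pi\omega(\zeta,\eta)}F(\zeta+\eta)\tag{4}$$
preserve $\mathcal F$ and satisfy (1). Let $\phi(t)=2^{d/4}e^{-\pi t\cdot t}$, and set
$$F_T(\zeta)=\langle(\Pi(\zeta)T)\phi,\phi\rangle .$$

**Lemma 2.1.** *The functions (2) are entire in $\zeta$. The map $T\mapsto F_T$ is injective, takes values in $\mathcal F$, and commutes with $\Pi$. We have $|F_T(\zeta)|\le Ce^{C|\zeta|^2}$ on $Z$. For every compact $B\subset Z$ and every $\varepsilon>0$,*
$$|F_T(x+b)|\le C_{B,\varepsilon}\,e^{\varepsilon|x|^2}\qquad(x\in X,\ b\in B).\tag{5}$$

*Proof.* By the uniform boundedness principle, $\langle Tf,g\rangle$ is a bounded form on each $\mathcal G_r\times\mathcal G_r$. For $f\in\mathcal G_r$, the map $z\mapsto\rho(z)f$ is locally bounded in $\mathcal G_{r/2}$ and pointwise holomorphic. It is therefore holomorphic with values in $\mathcal G_{r/2}$, and (2) is entire.

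By (1), $F_{\Pi(\eta)T}=\Pi(\eta)F_T$. A direct computation gives $\rho(y,iy)\phi=\phi$ for $y\in\mathbb C^d$, so $F_T(\lambda)=F_T(0)$ for $\lambda\in\Lambda$. Applying this to $\Pi(\zeta)T$ gives (3).

If $F_T=0$, differentiation at $0$ shows that $\langle Tf,g\rangle=0$ whenever $f$ and $g$ are polynomial multiples of $\phi$. Hence $T=0$ by (F1).

For real $z$ and $r\le1/(2\pi)$, completing squares gives $\|\rho(z)\phi\|_r\le 2^{d/4}e^{2\pi^2r|z|^2}$. Since $r$ can be arbitrarily small, $|F_T(x)|\le C_\varepsilon e^{\varepsilon|x|^2}$ on $X$ for every $\varepsilon>0$. Both stated bounds now follow from (3) and $Z=X\oplus\Lambda$. ∎

**Lemma 2.2.** *If $F\in\mathcal F$ is bounded on $X$, then $F=F_T$ for a tempered operator $T$. Suppose in addition that*
$$|F(x)|\le Ce^{-\delta\operatorname{dist}(x,U)^2}\qquad(x\in X),$$
*where $\delta>0$ and $U\subset Z$ is a real subspace containing no nonzero real vector $(z,0)$ or $(0,w)$. Then $T$ is bounded.*

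*Proof.* Write $x\in X$ uniquely as $\lambda+\bar\lambda$ with $\lambda\in\Lambda$. Then $|x|^2=2|\lambda|^2$, and (3) gives $F(x)=e^{-\pi|x|^2/2}F(\bar\lambda)$. Since $F$ is holomorphic on the complex subspace $\bar\Lambda$, the mean value property yields
$$\int_XF(x)e^{-\pi|x|^2/2}\,dx=F(0).\tag{6}$$
Define a tempered operator by
$$\langle Tf,g\rangle=\int_XF(z,w)\,\langle f,\rho(-z)\phi\rangle\,\langle\rho(-w)\phi,g\rangle\,dz\,dw .$$
For real $z$ we have $\langle\rho(z)\phi,\phi\rangle=e^{-\pi|z|^2/2}$. Therefore, for $x_0\in X$,
$$F_T(x_0)=\int_XF(x)e^{i\pi\omega(x,x_0)}e^{-\pi|x-x_0|^2/2}dx=\int_X(\Pi(x_0)F)(x)\,e^{-\pi|x|^2/2}dx .$$
By (6) applied to $\Pi(x_0)F$, this equals $F(x_0)$. Hence $F_T=F$.

Under the additional hypothesis, the maps $z\mapsto(z,0)+U$ and $w\mapsto(0,w)+U$ from $\mathbb R^{2d}$ to $Z/U$ are injective. So $\sup_w\int|F(z,w)|\,dz$ and $\sup_z\int|F(z,w)|\,dw$ are finite. Schur's test and the identity $\int|\langle f,\rho(z)\phi\rangle|^2dz=\|f\|_{L^2}^2$ show that $T$ is bounded. ∎

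**Lemma 2.3.** *Let $T\neq0$ and $G_T=\{\zeta\in Z:\Pi(\zeta)T\in\mathbb CT\}$. Then $G_T$ is a closed subgroup and $\omega(G_T,G_T)\subset\mathbb Z$. The eigenvalue $c_T:G_T\to\mathbb C^\times$ is continuous and satisfies*
$$c_T(\gamma+\gamma')=e^{i\pi\omega(\gamma,\gamma')}c_T(\gamma)c_T(\gamma').$$
*There is a real-linear function $\ell:Z\to\mathbb R$ with $|c_T|=e^\ell$ on $G_T$.*

*Proof.* Choose $f,g$ with $\langle Tf,g\rangle=1$. Then $c_T$ is the restriction to $G_T$ of the entire function (2). Continuity of $c_T$ and closedness of $G_T$ follow. The group property, the integrality and the functional equation follow from (1). Thus $\log|c_T|$ is continuous and additive, and by (F2) it extends to a real-linear function. ∎

## 3. Necessity of (I) and (P)

We first rewrite (P). Let $v=x+iy$ and $v'=x'+iy'$, with $x,y,x',y'\in X$, and suppose that $\omega(v,v')$ is real. Expanding gives the identity
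$$Q(v,v'):=h(v)+h(v')+4\omega(y',y)=h(v+iv')+2\omega(v,v').\tag{7}$$
Assume (I), so that $\omega$ is real on $V$. Given $\zeta_k\in\Sigma$ and $a_k\in\mathbb C$, put $v=\sum(\operatorname{Re}a_k)\zeta_k$ and $v'=\sum(\operatorname{Im}a_k)\zeta_k$. Then
$$\sum a_k\bar a_lK(\zeta_k,\zeta_l)=h(v+iv')-i^{-1}\omega(v+iv',v-iv')=Q(v,v').$$
So, given (I), **condition (P) says that $Q\ge0$ on $V\times V$.**

The next lemma is a form of the complex-analytic step in Hardy's uncertainty principle.

**Lemma 3.1.** *Let $\psi\not\equiv0$ be entire on $\mathbb C$, with $|\psi(t)|\le Ce^{C|t|^2}$. Suppose that $|\psi(t)|\le Ce^{\alpha t^2}$ and $|\psi(it)|\le Ce^{\beta t^2}$ for real $t$. Then $\alpha+\beta\ge0$.*

*Proof.* The even function $\psi(t)\psi(it)\psi(-t)\psi(-it)$ equals $G(t^2)$, where $G\not\equiv0$ is entire of exponential type. For real $s$ we have $|G(s)|\le C^4e^{2(\alpha+\beta)|s|}$. If $\alpha+\beta<0$, the Fourier transform of $G|_{\mathbb R}$ is real-analytic. It also has compact support, by the Paley–Wiener theorem. This forces $G=0$, a contradiction. ∎

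**Proposition 3.2.** *If a nonzero $\Sigma$-intertwiner $T$ exists, then (I) and (P) hold.*

*Proof.* Condition (I) follows from Lemma 2.3. Put $F=F_T$. After replacing $T$ by some $\Pi(a)T$, we may assume $F(0)\ne0$.

Since $\Sigma$ contains a basis of $V$, there is a compact set $B\subset V$ such that every $v\in V$ can be written as
$$v=\gamma+b,\qquad\gamma\in G_T\cap V,\quad b\in B.\tag{8}$$
Let $u\in X$ and evaluate $\Pi(\gamma)F=c_T(\gamma)F$ at $u+b$. As $\omega(b,\gamma)$ is real, we get
$$|F(u+v)|=e^{\ell(\gamma)+\pi\omega(u,\operatorname{Im}\gamma)}|F(u+b)|.$$
By (5), for every $\varepsilon>0$,
$$|F(u+v)|\le C_\varepsilon\exp\big(\pi\omega(u,\operatorname{Im}v)+\ell(v)+\varepsilon|u|^2\big)\qquad(u\in X,\ v\in V).\tag{9}$$

Now fix $v=x+iy$ and $v'=x'+iy'$ in $V$, and let $\psi(t)=F(t(y'+iy))$. Then $\psi(0)\neq0$. For real $t$ we have
$$t(y'+iy)=t(y'-x)+tv,\qquad it(y'+iy)=-t(y+x')+tv'.$$
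By (9) and Lemma 2.1, for every $\varepsilon>0$ the hypotheses of Lemma 3.1 hold with
$$\alpha=\pi\omega(y',y)+\tfrac\pi2h(v)+\varepsilon,\qquad\beta=\pi\omega(y',y)+\tfrac\pi2h(v')+\varepsilon .$$
Hence $\frac\pi2Q(v,v')+2\varepsilon\ge0$. Letting $\varepsilon\to0$ proves (P). ∎

## 4. Construction of intertwiners

Throughout this section we assume (I) and (P).

### 4.1 A Hermitian structure on $W$

**Lemma 4.1.** *The form $\omega$ is real on $W$, we have $h\ge0$ on $W$, and $Z=W\oplus\Lambda$. Let $j$ be the complex structure on $W\cong Z/\Lambda$, so that $jv-iv\in\Lambda$. Then*
$$H(v,v')=\omega(v,jv')-i\omega(v,v')$$
*is a positive semidefinite Hermitian form on $(W,j)$ with kernel $L$.*

*Proof.* For $v\in V$ and $x\in X$ we have $\operatorname{Im}\omega(v,x)=\omega(\operatorname{Im}v,x)$. Since $\omega$ is real on $V$, this shows that $\omega$ is real on $W$ and that $V\cap X\subset Y^\omega$. So the surjection $\operatorname{Im}:W\to Y$ has kernel $Y^\omega$, and $\dim_{\mathbb R}W=4d$.

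Adding an element of $Y^\omega$ to $v\in V$ changes neither $\operatorname{Im}v$ nor $h(v)$. By the first expression in (7), $Q\ge0$ on $W\times W$. In particular $h(v)=Q(v,0)\ge0$ on $W$. Hence $W\cap\Lambda=0$, and $Z=W\oplus\Lambda$ by counting dimensions.

For $v\in W$ we have $v+i\,jv=i(jv-iv)\in\Lambda$. Taking the real part of $\omega(v+i\,jv,v'+i\,jv')=0$ gives $\omega(jv,jv')=\omega(v,v')$. Thus $H$ is Hermitian and linear in the first variable. The second expression in (7) gives
$$0\le Q(v,jv)=-|v+i\,jv|^2+2H(v,v).$$
So $H\ge0$. If $H(v,v)=0$, then $iv=jv\in W$, so $v\in L$. Conversely, if $v\in L$, then $jv=iv$ and $H(v,v)=\omega(v,iv)=0$. ∎

It follows that $\omega(L,W)=0$. Hence $\omega$ is integral on $\Gamma$, that is, $\Gamma\subset\Gamma^\circ$.

Semicharacters exist. Write $\Gamma$ as in (F2). Then $L\subset D$, and $\omega(D,\Gamma)=0$ because $D$ is connected. So we may take
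$$\chi\Big(u+\sum_k n_k\gamma_k\Big)=\exp\Big(i\pi\sum_{k<l}n_kn_l\,\omega(\gamma_k,\gamma_l)\Big)\qquad(u\in D).$$

For a function $\theta$ on $W$ and $u\in W$, put
$$[\theta](v)=e^{-\frac\pi2H(v,v)}|\theta(v)|,\qquad\tau_u\theta(v)=e^{-\pi H(v,u)-\frac\pi2H(u,u)}\theta(v+u).$$
Then
$$\tau_u\tau_{u'}=e^{i\pi\omega(u,u')}\tau_{u+u'},\qquad[\tau_u\theta](v)=[\theta](v+u).\tag{10}$$

**Lemma 4.2.** *The formula $\theta_F(v)=e^{\frac\pi2H(v,v)}F(v)$ defines a bijection from $\mathcal F$ onto the entire functions on $(W,j)$. It carries $\Pi(u)$ to $\tau_u$ for $u\in W$. If $x\in X$ is written as $v+\lambda$ with $v\in W$ and $\lambda\in\Lambda$, then*
$$|F(x)|\le e^{-\frac\pi2|x-v|^2}\,[\theta_F](v).\tag{11}$$

*Proof.* Write $v=p(v)+q(v)$, where $p(v)=\frac12(v-i\,jv)$ and $q(v)=\frac12(v+i\,jv)\in\Lambda$. We have $p(jv)=ip(v)$. So $p$ is a complex-linear isomorphism from $(W,j)$ onto a complex complement of $\Lambda$ in $Z$.

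Because $\omega$ vanishes on $\Lambda\times\Lambda$, formula (3) extends each entire function on this complement to a unique element of $\mathcal F$. Also $\omega(p(v),q(v))=\frac i2H(v,v)$, so (3) gives $\theta_F=F\circ p$. This proves bijectivity. The statement about $\Pi(u)$ follows from (4) and $\omega=-\operatorname{Im}H$.

If $x=v+\lambda$ is real, then $\operatorname{Im}\lambda=-\operatorname{Im}v$. Hence
$$\operatorname{Im}\omega(v,\lambda)=\tfrac12h(v)-\tfrac12h(\lambda)\ge\tfrac12|\lambda|^2 .$$
Now (11) follows from (3) and $|F(v)|=[\theta_F](v)$. ∎

### 4.2 Theta functions

For a semicharacter $\chi$, let
$$\mathcal F_\chi=\{F\in\mathcal F:\Pi(\gamma)F=\chi(\gamma)F\text{ for all }\gamma\in\Gamma\}.$$
Let $\mathcal F_\chi^0$ be the subspace of those $F$ that satisfy $|F(x)|\le Ce^{-\delta\operatorname{dist}(x,V+L)^2}$ on $X$ for some $C,\delta>0$.

**Proposition 4.3.** *If $[\Gamma^\circ:\Gamma]$ is finite, then $\mathcal F_\chi^0=\mathcal F_\chi$ has dimension $[\Gamma^\circ:\Gamma]^{1/2}$. Otherwise $\mathcal F^0_\chi$ is infinite-dimensional.*

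*Proof.* **Step 1: passing to $W/L$.** For $u\in L$ the map $\tau_u$ is ordinary translation, and $\chi(u)=1$. On $A=W/L$ the form $H$ is positive definite. For the rest of this proof, $\Gamma$ and $\Gamma^\circ$ denote their images in $A$; the index is unchanged. Lemma 4.2 identifies $\mathcal F_\chi$ with
$$\Theta=\{\theta\text{ entire on }A:\tau_\gamma\theta=\chi(\gamma)\theta\text{ for all }\gamma\in\Gamma\}.$$
Let $U=(V+L)/L$ be the real span of $\Gamma$. Let $\Theta_0\subset\Theta$ consist of the functions with $[\theta](v)\le Ce^{-\delta\operatorname{dist}(v,U)^2}$ for some $C,\delta>0$. This condition does not depend on the choice of norm. By (11) and the triangle inequality, $\Theta_0$ corresponds to a subspace of $\mathcal F_\chi^0$. It therefore suffices to prove the statement for $\Theta_0\subset\Theta$.

**Step 2: reduction to discrete $\Gamma$.** Let $D$ be the identity component of $\Gamma$. Since $\omega(D,\Gamma)=0$, the function $\chi|_D$ is a character. It equals $e^{2\pi i\omega(\cdot,a)}$ for some $a\in A$. The map $\tau_{-a}$ preserves the decay condition and multiplies $\chi$ by $e^{-2\pi i\omega(\cdot,a)}$. So we may assume $\chi|_D=1$.

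As $H$ is real on $D$, there is an $H$-orthogonal decomposition $A=\mathbb C^k\oplus A_1$ in which $D=\mathbb R^k$ and $H$ is the standard form on $\mathbb C^k$. Both $\Gamma$ and $\Gamma^\circ$ contain $D$ and are $\omega$-orthogonal to it. Hence
$$\Gamma=\mathbb R^k\oplus\Gamma_1,\qquad\Gamma^\circ=\mathbb R^k\oplus\Gamma_1^\circ,$$
where $\Gamma_1\subset A_1$ is discrete and $\Gamma_1^\circ$ is its dual group in $A_1$ with respect to $\omega$.

An entire function is fixed by all $\tau_u$, $u\in\mathbb R^k$, exactly when it has the form $\theta(s,v)=e^{\pi s\cdot s/2}\theta_1(v)$. In that case
$$[\theta](s,v)=e^{-\pi|\operatorname{Im}s|^2}[\theta_1](v).$$
We may therefore replace $(A,\Gamma)$ by $(A_1,\Gamma_1)$ and assume that $\Gamma$ is discrete.

**Step 3: the case $U=A$.** The dimension of $\Theta$ is given by (F3); if $A=0$, it is $1$. For $\theta\in\Theta$ the function $[\theta]$ is periodic and hence bounded. So $\Theta_0=\Theta$.

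**Step 4: the case $U\ne A$.** Let $\gamma_1,\dots,\gamma_m$ be a basis of $\Gamma$. Then $\Gamma^\circ$ is the preimage of $\mathbb Z^m$ under the linear surjection $v\mapsto(\omega(v,\gamma_l))_{l}$, which has a nonzero kernel. So the index is infinite, and $\Gamma^\circ$ spans $A$. Choose $b\in\Gamma^\circ\setminus U$.

For $a\in A$, form the Poincaré series
$$\theta_a=\sum_{\gamma\in\Gamma}\overline{\chi(\gamma)}\,\tau_\gamma\tau_a1 .$$
In the norm defined by $H$, (10) gives
$$\sum_{\gamma\in\Gamma}[\tau_\gamma\tau_a1](v)=\sum_{\gamma\in\Gamma}e^{-\frac\pi2|v+\gamma+a|^2}\le Ce^{-\frac\pi2\operatorname{dist}(v+a,U)^2},$$
with locally uniform convergence. Since $\gamma\mapsto\overline{\chi(\gamma)}\tau_\gamma$ is a representation of $\Gamma$, we have $\theta_a\in\Theta_0$. Moreover,
$$(\tau_{-a}\theta_a)(0)=\sum_{\gamma\in\Gamma}\overline{\chi(\gamma)}\,e^{-\frac\pi2|\gamma|^2}e^{2\pi i\omega(\gamma,a)}$$
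is an absolutely convergent Fourier series in $a$ with constant term $1$. So $\theta_a\ne0$ for some $a$.

The functions $\tau_{nb}\theta_a$, $n\ge1$, lie in $\Theta_0$ because $b\in\Gamma^\circ$. They all have the same nonzero norm $\sup_v[\,\cdot\,](v)$. They tend to $0$ pointwise because $b\notin U$. This is impossible in a finite-dimensional space of functions, so $\dim\Theta_0=\infty$. ∎

**Proof of Theorem 1(a).** Necessity is Proposition 3.2. Conversely, assume (I) and (P) and choose a semicharacter $\chi$. Proposition 4.3 provides a nonzero $F\in\mathcal F_\chi^0$. By Lemma 2.2, $F=F_T$ for a tempered $T$. By Lemma 2.1, $\Pi(\gamma)T=\chi(\gamma)T$ for all $\gamma\in\Gamma\supset\Sigma$. ∎

## 5. Bounded intertwiners

A bounded intertwiner must satisfy further relations, indexed by $L$.

**Lemma 5.1.** *Let $T\ne0$ be a bounded $\Sigma$-intertwiner.*

*(i) For some $a\in X$, the multiplier of $\Pi(-a)T$ has modulus one on $\Sigma$.*

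*(ii) If the multiplier of $T$ has modulus one on $\Sigma$, then $\Gamma\subset G_T$ and $c_T|_\Gamma$ is a semicharacter.*

*(iii) Condition (N) holds.*

*Proof.* Conditions (I) and (P) hold by Proposition 3.2. Let $f,g\in\mathcal G$, $x\in Y^\omega$ and $v\in V$, and write $v=\gamma+b$ as in (8). Since $\omega$ is real on $W$, the map $\Pi(v+x)$ is a unimodular multiple of $\Pi(b)\Pi(x)\Pi(\gamma)$. Hence
$$|\langle(\Pi(v+x)T)f,g\rangle|=e^{\ell(\gamma)}\,|\langle(\Pi(x)T)f_b,g^b\rangle|\le C_{f,g}\,e^{\ell(v)}.\tag{12}$$
Here we used that $\Pi(x)T$ has the same operator norm as $T$, and that $f_b$ and $g^b$ range over compact subsets of $L^2$.

(i) Let $v\in V\cap X$, which is contained in $Y^\omega$. Apply (12) to $tv$ and $x=-tv$. This gives $|\langle Tf,g\rangle|\le C_{f,g}e^{t\ell(v)}$ for all real $t$, so $\ell(v)=0$.

Thus $\ell|_V$ depends only on $\operatorname{Im}v$. Since $\omega$ is nondegenerate on $X$, there is $a\in X$ with $\ell(v)=-2\pi\omega(\operatorname{Im}v,a)$ on $V$. This says that $|c_T(\zeta)|=|e^{2\pi i\omega(\zeta,a)}|$ on $\Sigma$, which proves (i).

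(ii) Now $\ell=0$ on $V$. By (12), the entire function (2) is bounded on $W$, and hence on the complex subspace $L$. By Liouville's theorem it is constant on $L$. So $\Pi(u)T=T$ for all $u\in L$, and (ii) follows from Lemma 2.3.

(iii) By (i) we may assume that $T$ is as in (ii). Suppose $V+L$ contains a nonzero real vector $x$ of the form $(z,0)$ or $(0,w)$. The unitaries $\rho(y)$ tend weakly to $0$ as $y\to\infty$ in $\mathbb R^{2d}$. So the uniformly bounded operators $\Pi(nx)T$ tend weakly to $0$ as $n\to\infty$.

Since $\Gamma$ spans $V+L$, there are elements $\gamma_n=nx+b_n\in\Gamma$ with $b_n$ bounded in $V+L$. Then
$$|\langle Tf,g\rangle|=|\langle(\Pi(\gamma_n)T)f,g\rangle|=|\langle(\Pi(nx)T)f_{b_n},g^{b_n}\rangle|.$$
The right side tends to $0$, because $f_{b_n}$ and $g^{b_n}$ stay in compact subsets of $L^2$. Hence $T=0$, a contradiction. ∎

**Proof of Theorem 1(b) and (c).** Proposition 3.2 and Lemma 5.1 show that (I), (P) and (N) are necessary. They also show that every multiplier of a nonzero bounded intertwiner has the stated form.

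Conversely, assume the three conditions. Let $\chi$ be a semicharacter and let $a\in X$. Since $\Pi(a)$ is a bijection of the bounded operators, it suffices to treat $a=0$. Let $\mathcal B_\chi$ be the space of bounded intertwiners with multiplier $\chi|_\Sigma$.

A semicharacter is determined by its values on $\Sigma$, so Lemma 5.1(ii) shows that $F_T\in\mathcal F_\chi$ for every $T\in\mathcal B_\chi$. By (N) and Lemmas 2.1 and 2.2, every element of $\mathcal F^0_\chi$ equals $F_T$ for some $T\in\mathcal B_\chi$. Thus
$$\mathcal F_\chi^0\subset\{F_T:T\in\mathcal B_\chi\}\subset\mathcal F_\chi .$$
Proposition 4.3 gives $\dim\mathcal B_\chi=[\Gamma^\circ:\Gamma]^{1/2}\ge1$. ∎

## 6. Proofs of Theorems 2 and 3

Let $S\in\mathrm{Sp}(d,\mathbb C)$ and $R\in\mathrm{GL}(2d,\mathbb R)$. For real $z,z'$, put $\zeta=(z,SRz)$ and $\zeta'=(z',SRz')$. The definitions give
$$\omega(\zeta,\zeta')=\sigma(Rz,Rz')-\sigma(z,z'),\qquad K(\zeta,\zeta')=(Rz')^*H_S(Rz).\tag{13}$$

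**Proof of Theorem 2(a).** Take $\Sigma=\{(z,Sz):z\in E\}$. By (13) with $R=I$, condition (I) holds, and (P) says that $H_S\ge0$ on $\operatorname{span}_{\mathbb C}E$. Now apply Theorem 1(a).

If $E$ does not span, choose a real $a\ne0$ with $\sigma(E,a)=0$, and let $Sz=z+i\sigma(z,a)a$. This matrix is symplectic and fixes $E$ pointwise, so $T=I$ is a solution. It is not positive, since $z^*H_Sz=-2\sigma(z,a)^2$ for real $z$. ∎

**Lemma 6.1.** *Let $S\in\mathrm{Sp}(d,\mathbb C)$ and $T\ne0$, and suppose that $(z,Sz)\in G_T$ for all $z\in\mathbb R^{2d}$. Then $S$ is positive, $c_T(z,Sz)=e^{2\pi i\sigma(z,b)}$ for a unique $b\in\mathbb C^{2d}$, and $T$ is a multiple of $\widehat S\rho(b)$.*

*Proof.* Positivity follows from Theorem 2(a). By Lemma 2.3, $z\mapsto c_T(z,Sz)$ is a continuous homomorphism $\mathbb R^{2d}\to\mathbb C^\times$, which gives $b$.

The operator $T_1=T\rho(-b)$ is fixed by $\Pi(z,Sz)$ for all real $z$. So $F_{T_1}$ is constant on the real graph of $S$, and hence on the complex graph $G=\{(z,Sz):z\in\mathbb C^{2d}\}$. On $G$ we have $h(z,Sz)=z^*H_Sz\ge0$, so $Z=G\oplus\Lambda$. By (3), $F_{T_1}$ is determined by $F_{T_1}(0)$.

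Thus the operators fixed by all $\Pi(z,Sz)$ form a space of dimension at most one. This space contains $\widehat S$. ∎

**Proof of Theorem 2(b).** Suppose $E$ generates a dense subgroup and $T\ne0$ is a solution. By Lemma 2.3, $G_T$ contains the real graph of $S$, and $c_T=1$ on it. So Lemma 6.1 applies with $b=0$.

If the subgroup is not dense, (F2) gives a real $b\ne0$ with $\sigma(E,b)\subset\mathbb Z$. The bounded operators $\widehat S\rho(nb)$, $n\in\mathbb Z$, are then solutions. They are linearly independent, because they are joint eigenvectors of the maps $\Pi(z,Sz)$, $z\in\mathbb R^{2d}$, with the distinct characters $e^{2\pi in\sigma(z,b)}$. ∎

**Proof of Theorem 3(a).** Here $Y\subset0\times\mathbb R^{2d}$. So whenever (I) and (P) hold,
$$W=\mathbb R^{2d}\times W_2,\qquad L=0\times(W_2\cap iW_2),$$
where $W_2\subset\mathbb C^{2d}$ has real dimension $2d$, by Lemma 4.1.

Suppose a nonzero bounded intertwiner exists. By (N), the projection $V+L\to W_2$ is injective, so $\dim(V+L)\le2d$. On the other hand, $V$ projects onto $\mathbb R^{2d}$. Hence $V+L=V$ is the graph of a real-linear bijection $M:\mathbb R^{2d}\to W_2$, and $L=0$.

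It follows that $W_2+iW_2=\mathbb C^{2d}$, so $M$ is an invertible complex matrix. Since $\omega$ is real on $V$, the invertible skew matrix $M^\top JM$ is real. It therefore equals $R^\top JR$ for some $R\in\mathrm{GL}(2d,\mathbb R)$, and $S=MR^{-1}$ is symplectic. By (13), condition (I) is the stated integrality condition, and (P) says that $S$ is positive.

Conversely, let $\Phi=SR|_E$ be as in the statement. Then (I) and (P) hold by (13). Counting dimensions gives $W_2=S\mathbb R^{2d}$, so $L=0$. Since $V$ is the graph of an injective map, (N) holds. Now apply Theorem 1(b). ∎

**Proof of Theorem 3(b).** Write $\Phi=SR|_E$ as in (a). The bilinear form $\sigma(Rz,Rz')-\sigma(z,z')$ is integral on a dense subgroup, so it vanishes. Thus $SR$ is symplectic, and we rename it $S$.

By Lemma 5.1(i), $T=\Pi(x)T_0$, where $x\in X$ and $T_0$ has a unimodular multiplier. By Lemma 2.3, $G_{T_0}$ contains the real graph of $S$, and $|c_{T_0}|=1$ on it. Lemma 6.1 therefore applies to $T_0$ with a real $b$, and the claim follows. ∎

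**Proof of Theorem 3(c).** Let $G\subset G_T$ be the closed group generated by $\Sigma$, and let $D$ be its identity component. By (F2), $E$ is covered by countably many translates of the first projection of $D$. Since $E$ has positive outer measure, this projection is all of $\mathbb R^{2d}$. So $D$ contains $\{(z,Sz):z\in\mathbb R^{2d}\}$ for some complex matrix $S$.

Integrality and connectedness give $\omega(D,G)=0$. Hence $S$ is symplectic, and
$$\sigma(Sz',\Phi(z))=\sigma(z',z)=\sigma(Sz',Sz)\qquad(z\in E,\ z'\in\mathbb R^{2d}).$$
Therefore $\Phi=S|_E$, and Lemma 6.1 applies. Finally, if $b\neq0$, each level set of $e^{2\pi i\sigma(\cdot,b)}$ in $\mathbb R^{2d}$ is a null set. So a constant multiplier forces $b=0$. ∎

## 7. Examples

**1. Boundedness is needed in Theorem 3(b).** On the set $E_0$ of §1.4, put $\Phi(e_k)=e_k$ and $\Phi(\alpha)=\alpha+e_1$. Condition (I) holds and $K=0$, so a nonzero tempered intertwiner exists. The map $\Phi$ is not the restriction of a linear map, so no nonzero bounded intertwiner exists.

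**2. The space $L$ is needed in (N).** Let $d=1$, $\Phi(e_1)=(1,i)$ and $\Phi(e_2)=(i,-1)$. Condition (I) holds, and the matrix of $K$ is $2\left(\begin{smallmatrix}1&-i\\i&1\end{smallmatrix}\right)\ge0$. The space $V$ contains no nonzero vector $(z,0)$ or $(0,w)$. But $\Phi(e_2)=i\Phi(e_1)$, so Theorem 3(a) excludes a nonzero bounded intertwiner.

**3. Every finite multiplicity occurs.** Let $d=1$, let $s>0$, and let $m$ be a positive integer. Put $w_1=(\cosh s,i\sinh s)$, $w_2=(-i\sinh s,\cosh s)$, and
$$\Sigma=\{(\bar w_1,0),\ (\bar w_2,0),\ (0,w_1),\ (0,mw_2)\}.$$
We have $\sigma(w_1,w_2)=-1$, so (I) holds. On $(0,w_1),(0,w_2)$ the matrix of $K$ is
$$2\sinh s\begin{pmatrix}\cosh s&i\sinh s\\-i\sinh s&\cosh s\end{pmatrix}>0.$$
On $(\bar w_1,0),(\bar w_2,0)$ it is the complex conjugate matrix, and the cross terms vanish. So (P) holds. Here $Y=X$, $W=V$, $L=0$ and $V\cap X=0$, so (N) holds, and $[\Gamma^\circ:\Gamma]=m^2$. For each multiplier that occurs, these four relations have exactly $m$ linearly independent bounded solutions.
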